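\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cost}{cost}

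\title{$S$-Cells in Classical Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine Lusztig's $S$-cells in the affine Weyl groups of types $B$, $C$ and $D$. To a signed affine permutation we attach an explicit weighted graph with an involution, and we read off its $S$-cell from the perfect matchings of minimum weight. The minimum weights give the cycle lengths of the conjugacy class that indexes the cell, in the manner of Greene's theorem, and the involution tells the positive cycles from the negative ones. As a consequence, we find which elements are relative positions of components of a generic affine Springer fiber of any given type. We also prove the conjecture of Huang and Zhang that the dual affine growth diagram records Jordan types on quotients of lattices. It holds on a set that is open in the $t$-adic topology, but not always on a Zariski open set.
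\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steinberg attached to each element $w$ of a Weyl group the generic nilpotent orbit in the intersection of the nilradicals of two Borel subalgebras in relative position $w$. For the symmetric group, the Jordan type of this orbit is the Robinson--Schensted shape of $w$ \cite{St}. The fibers of Steinberg's map are therefore the two-sided Kazhdan--Lusztig cells, and Greene's theorem \cite{Gr} computes them by optimizing over unions of increasing subsequences. For the symplectic and orthogonal groups the fibers differ from the two-sided cells. They are computed by a more intricate algorithm of van Leeuwen \cite{vL}.

Lusztig \cite{Lu} called these fibers \emph{$S$-cells} and carried the definition over to an affine Weyl group $W$. Borel subalgebras become Iwahori subalgebras, and a generic element in the intersection of two radicals is now regular semisimple. Its centralizer determines a conjugacy class $\pi(w)$ in the finite Weyl group, and the affine $S$-cells are the fibers of $\pi$. Finkelberg, Kazhdan and Varshavsky \cite{FKV} proved that every class occurs and that the finite $S$-cells are those of the elliptic classes. They also proved that $S$-cells record the relative positions of components of generic affine Springer fibers. Their arguments use dimension theory and do not say which $S$-cell contains a given element.

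Explicit results have been limited to special situations. In type $A$, the $S$-cells were expected to be the two-sided cells \cite{FKV}. Lawton \cite{La} proved this for a variant of the definition, and Boixeda Alvarez, Ying and Yue \cite{BYY} treated rectangular shapes through the affine matrix ball construction \cite{CPY}. Huang and Zhang \cite{HZ} introduced affine growth diagrams as a tool for these questions and conjectured a geometric meaning for them. Outside type $A$, Spaltenstein's computation of the Kazhdan--Lusztig map \cite{KL,Sp}, together with \cite{vL}, gives $\pi$ on the finite Weyl group of a classical group. Lusztig \cite{Lu26} has recently found the relative positions for certain affine Springer fibers of dimension at most two. We know of no earlier description of $\pi$ on the whole of $W$ in type $B$, $C$ or $D$.

In this paper we give such a description in all three types. A conjugacy class is a pair of partitions $(\alpha;\beta)$, which list its positive and negative cycles. We attach to $w$ a graph with an involution, and with edge weights that depend on an integer $\ell$ and are given by a closed formula in the window of $w$. The least weight of a perfect matching is the number of boxes in the first $\ell$ columns of the partition $\alpha\cup\alpha\cup2\beta$, up to a constant. The edges of the optimal matchings form a subgraph. Its components that are stable under the involution account for $\beta$, and the others account for $\alpha$. A further sign separates the very even classes in type $D$. The rule runs in polynomial time. It cannot be replaced by a function of the affine Robinson--Schensted shape, since two elements of the same shape may lie in a finite and an infinite $S$-cell.

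Two ideas in the proof are classical: determinants of generic matrices expand over matchings \cite{Tu}, and Newton polygons of generic determinants solve optimization problems \cite{Mu}. The Newton polygon, however, cannot tell one positive cycle of length $2b$ from two negative cycles of length $b$. The difference lies in whether the leading terms of the eigenvalues are forced to coincide. The main new step is a criterion for this. We show that an initial form of a generic determinant with symmetric and skew-symmetric entries has a repeated factor only when that factor comes from a Pfaffian. From \cite{FKV} we use the fact that generic elements have the smallest possible root valuations. We do not treat the exceptional types or one-sided $S$-cells.

We also settle the conjecture of Huang and Zhang. The difficulty is that the entries of the operator in question are periodic, so that the theorem of Gansner and Saks on generic nilpotent matrices does not apply. We write down one periodic operator, with binomial coefficients as entries, that has all the predicted Jordan types at once.

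The sections are arranged as follows. Section~\ref{sec:cells} recalls affine $S$-cells and fixes conventions. Section~\ref{sec:graph} states the main theorem (Theorem~\ref{thm:main}) with examples, and Section~\ref{sec:proof} proves it. Section~\ref{sec:KL} compares the rule with the description of Kazhdan--Lusztig cells in affine type $A$. Section~\ref{sec:growth} proves the conjecture on growth diagrams (Theorem~\ref{thm:growth}).

\section{Affine $S$-Cells}\label{sec:cells}

This section is expository. Let $\K=\C((t))$ and $\OO=\C[[t]]$, with $\val t=1$. Let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, where $n\ge2$. Write $\g$ for its Lie algebra, $W_0$ for its Weyl group, and $N$ for the size of its matrices. A \emph{generic} element is one at which some nonzero polynomial in finitely many Laurent coefficients does not vanish.

\subsection{Signed Affine Permutations}
Put $X=\Z$ in type $B$ and $X=\Z+\frac12$ in types $C$ and $D$. Let $I=\{i\in X:|i|<N/2\}$. A \emph{signed affine permutation} is a bijection $w:X\to X$ with
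\[w(i+N)=w(i)+N,\qquad w(-i)=-w(i).\]
The affine Weyl group $W$ is a subgroup of index $2$, $1$ or $4$ in the group of all such bijections, in types $B$, $C$ and $D$ respectively. In type $C$, the simple reflection $s_k$ exchanges $k-\frac12$ and $k+\frac12$, for $0\le k\le n$. Given $w$, we write
\[p\prec q\quad\text{if}\quad p<q\ \text{ and }\ w(p)<w(q).\]
Chains for this order are the increasing subsequences of $w$.

Let $(e_i)_{i\in I}$ be a basis of $\K^N$, and define $e_i$ for all $i\in X$ by $e_{i-N}=te_i$. For $i,j\in I$, the form preserved by $G$ is $\langle e_i,e_j\rangle=\delta_{i,-j}$ in types $B$ and $D$, and $\langle e_i,e_j\rangle=\operatorname{sgn}(j)\delta_{i,-j}$ in type $C$. Set
\[\n_w=\{\gamma\in\g(\K):\ \gamma e_q\text{ is a formal linear combination of the }e_p\text{ with }p\prec q,\text{ for all }q\in X\}.\]
Then $\n_1$ is the radical of an Iwahori subalgebra. The space $\n_w=\n_1\cap\Ad(w^{-1})\n_1$ is conjugate to $\n_1\cap\Ad(w)\n_1$.

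\subsection{Cartan Subalgebras}
The $G(\K)$-conjugacy classes of Cartan subalgebras of $\g(\K)$ are indexed by the conjugacy classes $\bc$ of $W_0$ \cite{KL}. The \emph{type} of a regular semisimple element is the class of its centralizer. It records how the Galois group of $\K$ permutes the eigenvalues.

We write $\bc=(\alpha;\beta)$ if the positive cycles of $\bc$ have lengths $\alpha_1,\alpha_2,\dots$ and the negative cycles have lengths $\beta_1,\beta_2,\dots$. This determines $\bc$, except in type $D$ when $\beta$ is empty and all parts of $\alpha$ are even. In that \emph{very even} case there are two classes $\alpha^+$ and $\alpha^-$, exchanged by $O_{2n}$. We let $\alpha^+$ be the one whose Cartan subalgebras can be chosen to preserve the $\K$-spans of $\{e_i:i\in I,\ i<0\}$ and $\{e_i:i\in I,\ i>0\}$.

An element of a Cartan subalgebra $\ft_\bc$ of type $\bc$ consists of one series $u$ for each cycle.
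\begin{itemize}
\item For a positive cycle of length $a$, we have $u\in\C((t^{1/a}))$. It contributes $2a$ eigenvalues, the Galois conjugates of $u$ and their negatives.
\item For a negative cycle of length $b$, the series $u\in\C((t^{1/2b}))$ involves only odd powers of $t^{1/2b}$. It contributes $2b$ eigenvalues, the Galois conjugates of $u$.
\end{itemize}
In type $B$ there is one more eigenvalue, equal to $0$. Let $\ft_\bc^+$ be the set of topologically nilpotent elements of $\ft_\bc$, those for which every $u$ has positive valuation.

\subsection{$S$-Cells}
\begin{definition}[\cite{Lu}]
For $w\in W$, let $\pi(w)$ be the type of a generic element of $\n_w$. The \emph{$S$-cells} of $W$ are the fibers of $\pi$. If $\pi(w)$ has cycle lengths $(\alpha;\beta)$, we put
\[\nu(w)=\alpha\cup\alpha\cup2\beta.\]
This is the partition of $2n$ with two parts $a$ for each part $a$ of $\alpha$, and one part $2b$ for each part $b$ of $\beta$.
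\end{definition}

The next theorem holds for every connected reductive group, with $G$ semisimple in (3).

\begin{theorem}[{\cite[0.8--0.10]{FKV}}]\label{thm:FKV}
Fix $w\in W$ and a conjugacy class $\bc$ of $W_0$, and let $\gamma_0$ be a generic element of $\ft_\bc^+$.
\begin{enumerate}
\item If $\pi(w)=\bc$, then a generic element of $\n_w$ is conjugate to an element of $\ft^+_\bc$ at which every root has the same valuation as at $\gamma_0$.
\item We have $\pi(w)=\bc$ if and only if $w$ is the relative position of generic points of two irreducible components of the affine Springer fiber of $\gamma_0$. In particular, $\gamma_0$ is then conjugate to an element of $\n_w$.
\item The $S$-cell $\pi^{-1}(\bc)$ is nonempty. It is finite if and only if $\bc$ is elliptic, which in our three types means that $\alpha$ is empty.
\end{enumerate}
\end{theorem}

Explicit conditions for the root valuations to be minimal in the classical types are given in \cite[Section 2]{BH}.

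\section{The Matching Graph}\label{sec:graph}

\subsection{Signed Graphs}
A \emph{signed graph} $H$ is a finite graph, possibly with loops and parallel edges, in which each edge $e$ is either \emph{symmetric} ($\sigma_e=1$) or \emph{skew} ($\sigma_e=-1$). Loops are always symmetric.

The \emph{double cover} $\tilde H$ has vertices $(i,\theta)$, where $i$ is a vertex of $H$ and $\theta=\pm1$. An edge $e=\{i,j\}$ with $i\ne j$ has two lifts, which join $(i,\theta)$ to $(j,-\sigma_e\theta)$ for $\theta=\pm1$. A loop at $i$ has one lift, which joins $(i,1)$ to $(i,-1)$. Thus skew edges stay on their sheet and symmetric edges change sheet. This is the usual covering graph of the signs $-\sigma_e$ \cite{Za}. Let $\tau$ be the involution of $\tilde H$ that exchanges the sheets.

We call $H$ \emph{split} if there are signs $\theta_i$ on its vertices with $\theta_i\theta_j=-\sigma_e$ for every edge $e=\{i,j\}$. Suppose that $H$ is connected. If it is split, then $\tilde H$ has two components, which are exchanged by $\tau$. Otherwise $\tilde H$ is connected.

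\subsection{The Graph of a Signed Affine Permutation}
For $i,j\in I$, let
\begin{equation}\label{eq:cost}
c_{ij}=1+\max\left(\Big\lfloor-\frac{i+j}{N}\Big\rfloor,\ \Big\lfloor-\frac{w(i)+w(j)}{N}\Big\rfloor\right).
\end{equation}
This is the least integer $r$ with $-j-rN\prec i$.

\begin{definition}
The signed graph $H_w$ has vertex set $I$ and two kinds of edges.
\begin{enumerate}
\item There is one \emph{form edge} for each set $\{i,-i\}$. In type $B$ this includes a loop at $0$.
\item There is one \emph{root edge} for each pair $\{i,j\}$ with $i\neq j$. In type $C$ there is also a root edge that is a loop at $i$, for each $i$.
\end{enumerate}
In type $C$, root edges are symmetric and form edges are skew. In types $B$ and $D$, root edges are skew and form edges are symmetric. The double cover $\tilde H_w$ is the \emph{matching graph} of $w$.
\end{definition}

\begin{definition}
Let $\ell$ be a positive integer. The \emph{$\ell$-weight} of a form edge is $1$, and that of the root edge $\{i,j\}$ is $\ell c_{ij}$. An edge of $\tilde H_w$ has the name and weight of its image. Let $\wt_\ell(w)$ be the least total $\ell$-weight of a perfect matching of $\tilde H_w$, and call the matchings that attain it \emph{$\ell$-optimal}.

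Let $\tilde H_w^\ell$ be the subgraph formed by the edges of all $\ell$-optimal matchings. The \emph{width} of a connected component $Z$ of $\tilde H^\ell_w$ is the difference between the largest and the smallest number of form edges of $Z$ in an $\ell$-optimal matching.
\end{definition}

One more piece of notation is needed for the very even classes. For a perfect matching $\m$ of $H_w$ and a function $\theta:I\to\{\pm1\}$, let $\theta(\m)$ be the product of $\theta_i$ over the edges $\{i<j\}$ of $\m$.

\begin{theorem}\label{thm:main}
Let $W$ be of type $B$, $C$ or $D$. Let $w\in W$, let $(\alpha;\beta)$ be the cycle lengths of $\pi(w)$, and let $\nu=\nu(w)$.
\begin{enumerate}
\item For every $\ell\ge1$,
\[\wt_\ell(w)=N-2n+\sum_r\min(\ell,\nu_r).\]
\item For every even $\ell$, the number of parts of $\beta$ equal to $\ell/2$ is
\[\frac1\ell\sum_{\tau Z=Z}\operatorname{width}(Z),\]
where the sum is over the $\tau$-stable components $Z$ of $\tilde H_w^\ell$.
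\item Suppose that $\pi(w)$ is very even, and let $\ell_1>\dots>\ell_d$ be the distinct parts of $\alpha$. For each $a$, there is a function $\theta^a:I\to\{\pm1\}$ such that the vertices $(i,\theta^a_i)$ form a union of components of $\tilde H_w^{\ell_a}$. There is also a perfect matching $\m_a$ of $H_w$ whose preimage in $\tilde H_w$ is $(\ell_a-1)$-optimal. Let $\m_0$ consist of the form edges. For any such choices, $\pi(w)=\alpha^\varepsilon$ with
\[\varepsilon=\prod_{a=1}^d\theta^a(\m_{a-1})\,\theta^a(\m_a).\]
\end{enumerate}
\end{theorem}

Part (1) gives the column lengths of $\nu$, and part (2) gives $\beta$. Removing $2\beta$ from $\nu$ leaves $\alpha\cup\alpha$. So the theorem determines $\pi(w)$ for every $w$.

\begin{example}\label{ex:C2}
Let $G=Sp_4$, and write $a=\frac12$ and $b=\frac32$. We compare $s_1$ and $s_0s_2$ at $\ell=2$. In each case we give a potential $h$ such that every edge $\{i,j\}$ has weight at least $h_i+h_j$. The optimal matchings are those made of edges for which equality holds.

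For $w=s_1$, we have $c_{ij}=0$ if $i,j>0$, and $c_{ij}=1$ otherwise. Take $h_a=h_b=0$ and $h_{-a}=h_{-b}=1$. The graph $\tilde H^2_w$ consists of the lifts of the form edges and of the root edges $\{i,j\}$ with $ij>0$. It is connected and has width $4$. Hence $\pi(s_1)=(\varnothing;1,1)$.

For $w=s_0s_2$, we have $c_{\pm a,b}=c_{b,b}=0$ and $c_{-b,-b}=2$, and the other $c_{ij}$ equal $1$. Take $h_{\pm a}=\frac12$, $h_b=-\frac12$ and $h_{-b}=\frac32$. Now $\tilde H^2_w$ consists of a complete graph on the four vertices $(\pm a,1)$, $(\pm b,-1)$, and its image under $\tau$. In both examples $\wt_1(w)=2$ and $\wt_2(w)=4$, so $\nu=(2,2)$. This time no component is $\tau$-stable, and $\pi(s_0s_2)=(2;\varnothing)$.
\end{example}

\begin{corollary}
The class $\pi(w)$ can be computed from the window of $w$ in deterministic polynomial time. In particular, one can decide in polynomial time whether the $S$-cell of $w$ is finite, and whether $w$ is the relative position of two components of the affine Springer fiber of a generic element of $\ft_\bc^+$.
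\end{corollary}

\begin{proof}
Only the values $\ell\le2n$ are needed. A perfect matching of least weight can be found in polynomial time \cite{Ed}. Forcing each edge in turn gives $\tilde H^\ell_w$. Perturbing the weights of the form edges in a component gives its width. The matchings $\m_a$ are perfect matchings of least weight in $H_w$. The last sentence follows from Theorem~\ref{thm:FKV}.
\end{proof}

\begin{remark}
If $w\in W_0$, then $\n_w$ is the sum of $t\g(\OO)$ and the intersection of two nilradicals in $\g$. So $\pi(w)$ is the image of Steinberg's orbit under the Kazhdan--Lusztig map. That map is injective and explicit for classical groups \cite{Sp}. Theorem~\ref{thm:main} therefore gives a nonrecursive formula for the finite Steinberg map too. In type $C$, the Jordan type of the orbit is simply $\nu(w)$.
\end{remark}

\section{Proof of Main Results}\label{sec:proof}

We begin with an arbitrary signed graph $H$ whose vertices are linearly ordered. Take a variable $x_e$ for each edge. The matrix $M_H$ is the sum of $x_e(E_{ij}+\sigma_eE_{ji})$ over the edges $e=\{i<j\}$ and of $x_eE_{ii}$ over the loops. The \emph{degree at a vertex} of a monomial counts its edges at that vertex, with loops counted twice. The polynomial $\det M_H$ is homogeneous of degree $2$ at every vertex.

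Multiplying the rows of $M_H$ by signs $\theta_i$ replaces $\sigma_e$ by $\theta_i\theta_j\sigma_e$ and changes some variables by signs. We call this \emph{switching}. It preserves $\tilde H$ up to isomorphism, and it preserves the property of being split. Reordering the vertices also changes the variables only by signs.

\begin{lemma}\label{lem:expand}
The monomials that occur in $\det M_H$ are exactly the images of the perfect matchings of $\tilde H$.
\end{lemma}

\begin{proof}
A monomial of degree $2$ at every vertex is a vertex-disjoint union of loops, doubled edges and cycles. Here two parallel edges count as a cycle. Its coefficient in $\det M_H$ is, up to sign, the product over its cycles of $1+\prod_e\sigma_e$, since each cycle can be run in two directions.

Loops and doubled edges always lift to matchings. To lift a cycle, we must choose one lift of each edge so that consecutive lifts reach their common vertex on opposite sheets. Crossing an edge $e$ and then changing sheet multiplies $\theta$ by $\sigma_e$. So the cycle lifts exactly when $\prod_e\sigma_e=1$.
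\end{proof}

Give the edges real weights $\omega_e$, and write $\ini_\omega$ for the sum of the terms of least weight in a polynomial. We call a perfect matching of $\tilde H$ \emph{optimal} if it has least weight. For a set $T$ of vertices, $\delta T$ is the set of edges leaving $T$. We use two standard results on a graph with an even number of vertices; see \cite{Ed} and \cite[Chapters 3 and 7]{LP}.
\begin{itemize}
\item (Edmonds.) The convex hull of the perfect matchings is defined by $\xi_e\ge0$, by $\xi(\delta\{i\})=1$ for all vertices $i$, and by $\xi(\delta T)\ge1$ for all sets $T$ of odd size.
\item (Tutte, Gallai--Edmonds.) If there is no perfect matching, then there is a set $R$ of vertices, stable under all automorphisms, whose removal leaves at least $|R|+2$ components of odd size.
\end{itemize}

\begin{lemma}\label{lem:square}
Suppose that $H$ is connected, that $P=\ini_\omega\det M_H$ is the square of a nonzero polynomial, and that every variable occurs in $P$. Then $H$ is split.
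\end{lemma}

\begin{proof}
We use induction on the number of vertices. Write $M=M_H$ and $P=Q^2$. Then $Q$ is homogeneous of degree $1$ at every vertex, so its monomials are perfect matchings of $H$. It follows that $H$ has no loops and has an even number of vertices. Moreover, each edge lies in a perfect matching of $H$, and each variable has degree exactly $2$ in $P$. By Lemma~\ref{lem:expand} and the symmetry $\tau$, every edge of $\tilde H$ lies in an optimal matching.

Call a set $T$ of vertices of $\tilde H$ \emph{tight} if it has odd size and every optimal matching has exactly one edge in $\delta T$. If $T$ is tight, so is $\tau T$. Note that a $\tau$-stable set has even size.

\smallskip
\emph{Step 1: contracting a tight set.} Suppose that there is a tight set $T$ with $|T|\ge3$ and $T\cap\tau T=\varnothing$. After switching and reordering, we may assume that $T=\bar T\times\{1\}$ and that $\bar T$ comes first in the order.

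Put $b_e=1$ if $e$ has exactly one end in $\bar T$. Put $b_e=2$ if $e$ is a symmetric edge inside $\bar T$, and $b_e=0$ otherwise. The $b$-degree of the image of a perfect matching $\m$ of $\tilde H$ is $|\m\cap\delta T|+|\m\cap\delta\tau T|$. So all monomials of $\det M$ have $b$-degree at least $2$, and those of $P$ have $b$-degree exactly $2$. Each variable occurs squared in $P$, so there is no symmetric edge inside $\bar T$.

Write $M$ in blocks $M_{11},M_{12},M_{21},M_{22}$ according to $\bar T$ and its complement. Then $M_{11}$ is skew-symmetric of odd size. Hence $\adj M_{11}=vv^{\mathsf T}$, where $v_i$ is, up to sign, the Pfaffian of $M_{11}$ with row and column $i$ removed. The part of $\det M$ of $b$-degree $2$ is
\[-\operatorname{tr}\big(\adj(M_{11})\,M_{12}\adj(M_{22})\,M_{21}\big)=\det\begin{pmatrix}0&v^{\mathsf T}M_{12}\\M_{21}v&M_{22}\end{pmatrix},\]
and $P$ is the initial form of this polynomial.

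Let $H^\circ$ be obtained by deleting the edges inside $\bar T$ and shrinking $\bar T$ to a vertex. The last matrix is $M_{H^\circ}$, with $x_e$ replaced by $v_ix_e$ whenever $e$ leaves $\bar T$ at $i$. Such a $v_i$ is nonzero, because $x_e$ occurs in $P$. Define weights $\omega^\circ$ on $H^\circ$ by adding the weight of $\ini_\omega v_i$ to $\omega_e$ for these edges. Distinct monomials of $\det M_{H^\circ}$ cannot cancel after the substitution. So $P$ is obtained from $P^\circ=\ini_{\omega^\circ}\det M_{H^\circ}$ by replacing $x_e$ with $(\ini_\omega v_i)x_e$.

Now specialize the variables inside $\bar T$ to numbers at which these $\ini_\omega v_i$ do not vanish. This shows that $P^\circ$ is a square. Every variable of $H^\circ$ occurs in it, so $H^\circ$ is split by induction. Extend its signs to be constant on $\bar T$. All edges inside $\bar T$ are skew, so $H$ is split.

From now on we assume that every tight set disjoint from its image under $\tau$ is a single vertex.

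\smallskip
\emph{Step 2: $P=\det M$.} Let $\xi^*$ be the average of the optimal matchings. It is $\tau$-invariant and all its coordinates are positive. Suppose that some perfect matching is not optimal. By Edmonds' theorem, there is an odd set $T$ with $\xi^*(\delta T)=1$ such that some perfect matching has more than one edge in $\delta T$.

The set $T'=T\setminus\tau T$ is odd, because $T\cap\tau T$ is $\tau$-stable. Let $E'$ be the set of edges from $T\cap\tau T$ to the complement of $T\cup\tau T$. For every vector $\xi$ on the edges,
\[\xi(\delta T)+\xi(\delta\tau T)=\xi(\delta T')+\xi(\delta\tau T')+2\xi(E').\]
At $\xi^*$ the left side is $2$, and the first two terms on the right are each at least $1$. So $E'$ is empty and $T'$ is tight. By our assumption, $T'$ is a single vertex. The right side is then $2$ for every perfect matching. Hence every perfect matching has exactly one edge in $\delta T$, which is a contradiction. Thus $\det M=Q^2$.

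Let $A=\adj M$. Its diagonal entry $A_{jj}$ is $\det M_{H-j}$.

\smallskip
\emph{Step 3: some $A_{jj}$ is zero.} Suppose not. For an edge $e=\{i<j\}$ with $\sigma=\sigma_e$, the formula for a rank two update gives
\[\det\big(M+u(E_{ij}+\sigma E_{ji})\big)=\det M+u(A_{ji}+\sigma A_{ij})+u^2\sigma\,\frac{A_{ij}A_{ji}-A_{ii}A_{jj}}{\det M}.\]
The left side is the square of a polynomial of degree $1$ in $u$. So the discriminant
\[(A_{ji}-\sigma A_{ij})^2+4\sigma A_{ii}A_{jj}\]
vanishes, and $A_{ii}A_{jj}$ is a square. Since $H$ is connected, all the $A_{ii}$ have the same squarefree part, up to scalars. But $A_{ii}$ involves no edge at $i$, so this squarefree part involves no edge at all. Thus $A_{ii}$ is a nonzero square. This is impossible, as $A_{ii}$ is homogeneous of odd degree.

\smallskip
\emph{Step 4: $H$ is bipartite.} Choose $j$ with $A_{jj}=0$. By Lemma~\ref{lem:expand}, the graph obtained from $\tilde H$ by removing $(j,\pm1)$ has no perfect matching. Add these two vertices to its Gallai--Edmonds set. We obtain a nonempty $\tau$-stable set $R$ such that $\tilde H-R$ has at least $|R|$ odd components.

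Every perfect matching of $\tilde H$ must then use exactly one edge from each odd component to $R$, and these edges cover $R$. So the odd components are tight. None of them is $\tau$-stable, so each is disjoint from its image and is a single vertex.

Every edge lies in a perfect matching. Hence no edge lies inside $R$ or joins $R$ to an even component. The union of the even components is then $\tau$-stable and has no edge to the rest of $\tilde H$. It is empty because $H$ is connected. So $H$ is bipartite, with the image of $R$ as one side.

\smallskip
\emph{Step 5: $H$ is split.} Put one side first in the order. Then $\det M=\pm DD'$, where $D$ is the determinant of the upper right block and $D'$ is obtained from $D$ by $x_e\mapsto\sigma_ex_e$. Both have degree at most $1$ in each variable, so both are squarefree. Their product is a square, so they are proportional. Therefore $\prod_{e\in\m}\sigma_e$ is the same for all perfect matchings $\m$ of $H$. This property is preserved by switching.

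Fix $\m$, and switch so that its edges are skew. Direct the other edges from the first side to the second, and contract $\m$. Every edge lies in a perfect matching, so every arc lies on a directed cycle, and the digraph is strongly connected. Exchanging $\m$ along a directed cycle shows that $\prod(-\sigma_e)=1$ over the arcs of that cycle. So the product of the $-\sigma_e$ along a directed path from a fixed vertex depends only on the endpoint. These products are the required signs $\theta_i$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $H$ be a signed graph with $\det M_H\ne0$, and let $P=\ini_\omega\det M_H$. Let $H^\omega$ be the subgraph formed by the edges that occur in $P$. Then
\[P=\prod_UP_U,\qquad P_U=\ini_\omega\det M_U,\]
where $U$ runs over the components of $H^\omega$. The polynomial $P_U$ is a square if $U$ is split, and it is squarefree otherwise.
\end{prop}

\begin{proof}
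Setting the other variables to zero leaves $P$ unchanged and makes the matrix block diagonal. This gives the factorization. If $U$ is split by signs $\theta$, then $\operatorname{diag}(\theta)M_U$ is skew-symmetric. So $\det M_U$ is a square, and hence so is $P_U$.

Conversely, suppose that $P_U=Q^2Q'$ with $Q$ nonconstant. Both factors are homogeneous at each vertex. So $Q$ has degree $1$ at the vertices of a nonempty set $U'$ and degree $0$ elsewhere, while $Q'$ has degree $0$ on $U'$. No edge that occurs in $P_U$ can then leave $U'$. Since $U$ is connected, $U'$ contains all its vertices and $Q'$ is constant. Lemma~\ref{lem:square} shows that $U$ is split.
\end{proof}

We now return to $\n_w$. For a polynomial $f\in\K[z]$, give $z$ weight $1$ and $t$ weight $\ell$. Let $\val_\ell f$ be the least weight of a term of $f$. Let $\ini_\ell f\in\C[z]$ be the sum of the terms of that weight, evaluated at $t=1$. Both operations respect products. So if $f=\prod(z-\lambda)$, then
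\begin{equation}\label{eq:newton}
\val_\ell f=\sum_\lambda\min(1,\ell\val\lambda),
\end{equation}
and the nonzero roots of $\ini_\ell f$ are the leading coefficients of the $\lambda$ of valuation $1/\ell$. Write $f_\gamma$ for the characteristic polynomial of $\gamma$.

\begin{lemma}\label{lem:spectrum}
Let $\gamma\in\n_w$ be generic, and let $(\alpha;\beta)$ be the cycle lengths of $\pi(w)$.
\begin{enumerate}
\item Each part $\nu_r$ of $\nu(w)$ accounts for $\nu_r$ eigenvalues of $\gamma$ of valuation $1/\nu_r$. These are all the nonzero eigenvalues.
\item Let $\ell$ be even. The nonzero roots of $\ini_\ell f_\gamma$ have multiplicity at most $2$. The number of simple ones is $\ell$ times the number of parts of $\beta$ equal to $\ell/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_0$ be as in Theorem~\ref{thm:FKV}, with $\bc=\pi(w)$. The series attached to a cycle has valuation at least $1/a$ or $1/2b$ for every element of $\ft_\bc^+$, and equality holds for $\gamma_0$. By Theorem~\ref{thm:FKV}(2), $\gamma_0$ is conjugate into $\n_w$. Since $\gamma$ is generic, the coefficient of $z^{N-2n}$ in $f_\gamma$ has valuation no larger than the same coefficient of $f_{\gamma_0}$. Up to sign, this coefficient is the product of the $2n$ eigenvalues attached to the cycles. So equality holds for $\gamma$ as well, which proves (1).

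Consider the eigenvalues of valuation $1/\ell$. Within one cycle, their leading coefficients are the multiples of a fixed number by the $\ell$-th roots of unity. For a negative cycle each occurs once. For a positive cycle each occurs twice, because $-1$ is an $\ell$-th root of unity. The difference of two eigenvalues from different cycles is the value of a root. By Theorem~\ref{thm:FKV}(1) it has valuation $1/\ell$, so their leading coefficients differ. This proves (2).
\end{proof}

Let $J=(\langle e_i,e_j\rangle)_{i,j\in I}$ and $S=(\langle\gamma e_i,e_j\rangle)_{i,j\in I}$, so that $f_\gamma(z)=\pm\det(zJ-S)$. The map $\gamma\mapsto S$ identifies $\g(\K)$ with the symmetric matrices in type $C$, and with the skew-symmetric matrices in types $B$ and $D$. Up to sign, the coefficient of $t^r$ in $S_{ij}$ is the coefficient of $e_{-j-rN}$ in $\gamma e_i$. By \eqref{eq:cost}, $\gamma$ therefore lies in $\n_w$ if and only if $\val S_{ij}\ge c_{ij}$ for all $i,j$. For each root edge $e=\{i\le j\}$ we write
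\[S_{ij}=-t^{c_{ij}}\big(y_e+O(t)\big).\]
The $y_e$ are independent coordinates on $\n_w$. The matrix $zJ-S$ is obtained from $M_{H_w}$ by substituting $z$ for each form variable and $-S_{ij}$ for each root variable.

Let $\omega$ be the $\ell$-weight and let $P=\ini_\omega\det M_{H_w}$. By Lemma~\ref{lem:expand}, the double cover of $H_w^\omega$ is $\tilde H_w^\ell$. Let $P^{\rm s}$ and $P^{\rm n}$ be the products of the $P_U$ over the split and the nonsplit components. A lower case letter will denote the result of substituting $z$ for the form variables and $y_e$ for the root variables. Thus we have polynomials $p=p^{\rm s}p^{\rm n}$ in $\C[z,y]$.

\begin{lemma}\label{lem:special}
Distinct monomials of $P$ give distinct monomials of $p$. For generic $\gamma\in\n_w$,
\[\val_\ell f_\gamma=\wt_\ell(w),\qquad\ini_\ell f_\gamma=\pm p(z,y).\]
The polynomial $p^{\rm s}$ is a square, and $p^{\rm n}$ has no repeated factor other than $z$.
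\end{lemma}

\begin{proof}
Each vertex lies on exactly one form edge. So a monomial of degree $2$ at every vertex is determined by its root variables. This proves the first claim. In particular $p\neq0$, and the two formulas follow from Lemma~\ref{lem:expand}.

By Proposition~\ref{prop:factor}, $P^{\rm s}$ is a square. Also $P^{\rm n}$ is squarefree, being a product of squarefree polynomials in disjoint sets of variables. Let $\Omega$ be the open set where no form variable vanishes, and let $\Omega_1$ be the subset where they all equal $1$. The torus
\[\{a\in(\C^*)^I:a_i=1\text{ for }i<0\}\]
acts by $x_{\{i,j\}}\mapsto a_ia_jx_{\{i,j\}}$. The action map from the product of this torus with $\Omega_1$ to $\Omega$ is an isomorphism in types $C$ and $D$, and an \'etale double cover in type $B$. Since $P^{\rm n}$ is homogeneous at each vertex, it pulls back to a unit times $p^{\rm n}(1,y)$. So $p^{\rm n}(1,y)$ is squarefree. As $p^{\rm n}(z,y)$ is homogeneous, the last claim follows.
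\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma\in\n_w$ be generic. Part (1) follows from \eqref{eq:newton}, Lemma~\ref{lem:spectrum}(1) and Lemma~\ref{lem:special}. The term $N-2n$ comes from the eigenvalue $0$ in type $B$.

\smallskip
For (2), let $\ell$ be even. By Lemma~\ref{lem:special}, the nonzero roots of $p^{\rm n}(z,y)$ are simple and those of $p^{\rm s}(z,y)$ are multiple. A common nonzero root would have multiplicity at least $3$, which Lemma~\ref{lem:spectrum}(2) excludes. So the simple nonzero roots of $\ini_\ell f_\gamma$ are exactly the nonzero roots of $p^{\rm n}$.

The nonsplit components $U$ correspond to the $\tau$-stable components $Z$ of $\tilde H_w^\ell$. The number of nonzero roots of $p_U$ is the difference between its highest and lowest degrees in $z$, which is the width of $Z$. Lemma~\ref{lem:spectrum}(2) now gives (2).

\smallskip
For (3), write $f_\gamma(z)=g(z)g(-z)$, where $g$ is the product of the minimal polynomials of the series attached to the cycles. These all have even degree, so $g(0)$ does not change when a series is replaced by its negative.

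For a square matrix $M$, let $M^\flat$ be the skew-symmetric matrix that agrees with $M$ above the diagonal. If an element of $\g(\K)$ preserves the two subspaces used to define $\alpha^+$, then $\Pf(zJ^\flat-S)/\Pf J^\flat$ is its characteristic polynomial on the first subspace. Conjugation by an element of $O_{2n}(\K)$ multiplies $\Pf(-S)$ by the determinant of that element. Hence, if $\pi(w)=\alpha^\varepsilon$, then
\begin{equation}\label{eq:pf}
\Pf(-S)/\Pf J^\flat=\varepsilon\,g(0).
\end{equation}
We compute one coefficient of the leading term on each side.

By Lemma~\ref{lem:spectrum}(1), the polynomial $\ini_{\ell_a}g$ is even in $z$, so $\ini_{\ell_a}f_\gamma=(\ini_{\ell_a}g)^2$. The odd number $\ell_a-1$ is not a part of $\nu$, so $\ini_{\ell_a-1}g$ is a single term. Call its coefficient $g_a$, and put $g_0=1$. Then $g_{a-1}$ and $g_a$ are the highest and lowest coefficients of $\ini_{\ell_a}g$, and $g_d$ is the leading coefficient of the series $g(0)$.

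We show by induction on $a$ that $g_a$ is a polynomial in $y$, and that all components of $H_w^\omega$ are split when $\ell=\ell_a$. Since $\beta$ is empty, $p^{\rm n}$ has no nonzero roots. So $p^{\rm n}=z^kh(y)$, with $h$ squarefree. The highest coefficient $\pm g_{a-1}^2$ of $p$ is $h$ times a square, so $h$ is constant. A nonsplit component would thus have no root edges. It would be a single form edge, which is split. So all components are split, and $\theta^a$ exists.

Let
\[Q_a=\ini_\omega\Pf\big(\operatorname{diag}(\theta^a)M_{H_w^\omega}\big),\]
with specialization $q_a$. Then $q_a^2=\pm(\ini_{\ell_a}g)^2$. Hence the highest coefficient of $q_a$ is $\kappa_ag_{a-1}$ for a nonzero constant $\kappa_a$, and its lowest coefficient is $\kappa_ag_a$. This completes the induction.

The monomials of $g_a$ correspond to perfect matchings of $H_w$, once the form edges are restored. Since $g_a^2$ is the coefficient of $\ini_{\ell_a-1}f_\gamma$, they are exactly the perfect matchings with $(\ell_a-1)$-optimal preimage. So $\m_a$ exists. Write $[\m]$ for the coefficient of the monomial of $\m$, and put $M=M_{H_w}$. Row $i$ has been multiplied by $\theta^a_i$, so $[\m]Q_a=\theta^a(\m)\,[\m]\Pf M^\flat$ whenever $\m$ occurs in $Q_a$. Therefore
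\[\frac{[\m_a]g_a}{[\m_{a-1}]g_{a-1}}=\frac{[\m_a]Q_a}{[\m_{a-1}]Q_a}=\theta^a(\m_{a-1})\,\theta^a(\m_a)\,\frac{[\m_a]\Pf M^\flat}{[\m_{a-1}]\Pf M^\flat}.\]
Multiplying over $a$ gives
\[[\m_d]g_d=\frac{[\m_d]\Pf M^\flat}{[\m_0]\Pf M^\flat}\ \prod_{a=1}^d\theta^a(\m_{a-1})\,\theta^a(\m_a).\]
The fraction is the coefficient of the monomial of $\m_d$ in the leading term of the left side of \eqref{eq:pf}. So the product is $\varepsilon$.
\end{proof}

\section{Kazhdan--Lusztig Cells}\label{sec:KL}

In this section we restate Theorem~\ref{thm:main}(1) for type $C$ in terms of increasing subsequences, and compare it with type $A$.

Let $w$ be an affine permutation of period $N$, and call a set \emph{periodic} if it is stable under translation by $N$. Let $\lambda(w)$ be the common shape of the two tabloids attached to $w$ by the affine Robinson--Schensted correspondence. Then $\lambda_1+\dots+\lambda_r$ is the largest number of residues in a union of $r$ periodic chains. The fibers of $\lambda$ are the two-sided cells in affine type $A$ \cite{Shi,Lu85,CPY}.

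A \emph{transport} is a bijection $\phi:A\to A'$ between periodic sets that commutes with translation by $N$ and satisfies $\phi(a)\prec a$ for all $a\in A$. Let $|\phi|$ be the number of residues in $A$. Put
\[\cost(\phi)=\frac1N\sum_{a\in A/N\Z}\big(a-\phi(a)\big),\qquad\wt_\ell(\phi)=\ell\cost(\phi)+N-|\phi|.\]

\begin{prop}\label{prop:chains}
\leavevmode
\begin{enumerate}
\item For $GL_N$, the class $\pi(w)$ has cycle type $\lambda(w)$. So the $S$-cells in affine type $A$ are the two-sided cells. Moreover, $\sum_r\min(\ell,\lambda_r)$ is the least value of $\wt_\ell(\phi)$ over the transports with $A=A'$.
\item For $Sp_{2n}$, the sum $\sum_r\min(\ell,\nu_r)$ is the least value of $\wt_\ell(\phi)$ over the transports with $A=-A$ and $A'=-A'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The entries of a generic $\gamma\in\n_w$ are independent, so there is no cancellation in $\det(z-\gamma)$. Thus $\val_\ell f_\gamma$ is the least value of $\wt_\ell(\phi)$ with $A=A'$.

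Such a transport has $r=\cost(\phi)$ orbits on $A$, and each orbit is a chain. So $A$ contains no decreasing subsequence of length $r+1$. Sort the elements of $A$ by the length of the longest decreasing subsequence in $A$ that ends at them. This divides $A$ into at most $r$ periodic chains. Conversely, $r$ disjoint nonempty periodic chains give a transport of cost $r$, which sends each element to its predecessor. Hence
\[\val_\ell f_\gamma=\min_r\big(\ell r+N-\lambda_1-\dots-\lambda_r\big)=\sum_r\min(\ell,\lambda_r).\]
By the proof of Lemma~\ref{lem:spectrum}(1), a cycle of $\pi(w)$ of length $a$ gives $a$ eigenvalues of valuation $1/a$. Now \eqref{eq:newton} shows that the cycle type is $\lambda(w)$.

(2) In type $C$, the form edges of a perfect matching of $\tilde H_w$ stay on their sheets. They leave uncovered a symmetric subset of each sheet, and these subsets generate periodic sets $A$ and $A'$. The root edges match one subset with the other. If $(i,1)$ is matched with $(j,-1)$, put $\phi(i)=-j-c_{ij}N$. A symmetric subset of $I$ has sum zero, so $\cost(\phi)=\sum c_{ij}$, and $\wt_\ell(\phi)$ is the weight of the matching. Conversely, every transport between symmetric sets gives a matching of no greater weight. Apply Theorem~\ref{thm:main}(1).
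\end{proof}

In types $B$, $C$ and $D$, the space $\n_w$ is contained in its counterpart for $GL_N$. So $\lambda(w)$ dominates $\nu(w)$, with a part $1$ added in type $B$. Example~\ref{ex:C2} has two elements with $\lambda=\nu=(2,2)$ in different $S$-cells. The next example shows that $\lambda$ does not even determine $\nu$.

\begin{example}
In type $C_3$, both $s_1$ and $s_0s_3$ have $\lambda=(4,2)$. Both have $\wt_1=2$, because $X$ is a union of two periodic chains. So $\nu$ is $(4,2)$ or $(3,3)$, according as $\wt_3$ is $5$ or $6$.

For $s_1$, the residues $\pm\frac12,\pm\frac52$ form a symmetric periodic chain, so $\wt_3=5$. Hence $\pi(s_1)=(\varnothing;2,1)$, and this $S$-cell is finite.

For $s_0s_3$, the poset $X$ is a stack of levels $\{-\frac12,\frac12\}$, $\{\frac32\}$, $\{\frac52,\frac72\}$, $\{\frac92\}$ and their translates. Over one period, a transport between symmetric sets lowers the level by a total of $4\cost(\phi)$. If $\wt_3(\phi)=5$, then $\phi$ has cost $1$ and moves four residues down by one level each. But then $A$ contains a level of size $2$, which cannot be mapped injectively to a level of size $1$. Hence $\pi(s_0s_3)=(3;\varnothing)$, and this $S$-cell is infinite.
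\end{example}

\section{Geometric Interpretation of the Growth Diagram}\label{sec:growth}

We now take $G=GL_n$ and $X=\Z$, with $e_{i-n}=te_i$. Our $t$ is the $t^{-1}$ of \cite{HZ}. Let $w$ be an extended affine permutation. Any pair of affine flags in relative position $w$ can be written as
\[F_i=\operatorname{span}\{e_k:w(k)\le i\},\qquad F'_j=\operatorname{span}\{e_k:k\le j\},\]
where the spans are formal. Then $\n_w$ is the space of $\eta$ with $\eta F_i\subset F_{i-1}$ and $\eta F'_j\subset F'_{j-1}$ for all $i,j$. The quotient $V_{ij}=F_i/(F_i\cap F'_j)$ has a basis indexed by the finite set
\[Y_{ij}=\{k:k>j,\ w(k)\le i\}.\]
By \cite[Lemma 3.2]{HZ}, the partition $\Gamma_w(i,j)$ in the dual affine growth diagram is the Robinson--Schensted shape of the word $(w(k))_{k\in Y_{ij}}$.

Let $\mathcal N$ be the set of $\eta\in\n_w$ that have Jordan type $\Gamma_w(i,j)$ on $V_{ij}$ for all $i,j$. Huang and Zhang conjectured that this holds on an open set \cite[Conjecture 6.1]{HZ}. Define
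\[\eta_w\,e_q=\sum_{p\prec q}\binom{q-p+w(q)-w(p)}{q-p}\,e_p.\]
The coefficients are periodic, so $\eta_w\in\n_w$.

\begin{theorem}\label{thm:growth}
\leavevmode
\begin{enumerate}
\item The operator $\eta_w$ lies in $\mathcal N$.
\item For each $(i,j)$, the elements of $\n_w$ with Jordan type $\Gamma_w(i,j)$ on $V_{ij}$ form a dense Zariski open set.
\item The invertible regular semisimple elements of $\mathcal N$ form a nonempty subset of $\n_w$ that is open in the $t$-adic topology.
\end{enumerate}
\end{theorem}

The proof uses the lattice path form of Greene's theorem that is familiar from the tropical Robinson--Schensted--Knuth correspondence \cite{NY}.

\begin{proof}
Fix $(i,j)$, and write $Y=Y_{ij}$ and $\Gamma=\Gamma_w(i,j)$. By Greene's theorem, $d_k=\Gamma_1+\dots+\Gamma_k$ is the largest size of a union of $k$ chains in $Y$. The matrix of any $\eta\in\n_w$ on $V_{ij}$ is supported on the pairs $p\prec q$. A matrix with this support and independent generic entries has Jordan type $\Gamma$, by the theorem of Gansner and Saks \cite{Ga,Sa}; see also \cite{BF}. So $\Gamma$ dominates the Jordan type of every $\eta$. Equality is a condition of maximal rank, and so it defines a Zariski open set over $\mathbb Q$. Thus (2) follows from (1).

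Let $E$ be the matrix of $\eta_w$ on $V_{ij}$, and let $\mu$ be its Jordan type. To prove (1) we must show that $\mu_1+\dots+\mu_k\ge d_k$. Mark the points $(p,w(p))\in\Z^2$ for $p\in Y$, and consider lattice paths with steps $(1,0)$ and $(0,1)$. For $p\ne q$, the entry $E_{pq}$ is the number of paths from the mark of $p$ to the mark of $q$.

Choose two antidiagonals with all marks strictly between them. Take $k$ chains that cover $d_k$ marks, and extend each to a path from one antidiagonal to the other. Record a path by its first coordinate on successive antidiagonals. The resulting sequences have increments $0$ or $1$, and such sequences are closed under maximum and minimum. So we may sort them pointwise into paths $\rho_1\le\dots\le\rho_k$ that cover the same points. Put
\[\rho'_1=\rho_1,\qquad\rho'_a=\max(\rho_a,\rho'_{a-1}+1).\]
These are $k$ disjoint paths. By induction on $a$, the interval $[\rho_a,\rho'_a]$ on each antidiagonal is covered by $\rho_1',\dots,\rho_a'$. So the new paths still cover $d_k$ marks.

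Give a path through $r$ marks the weight $(1+u)^r$. Let $L_{ab}(u)$ be the total weight of the paths from the start of $\rho'_a$ to the end of $\rho'_b$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, $\det L$ is the total weight of the families of disjoint paths with these endpoints. Hence $\deg\det L\ge d_k$.

On the other hand, expand $(1+u)^r$ as a sum over subsets of the marks on the path. This gives
\[L=L_0+L_1\cdot u(1-uE)^{-1}\cdot L_2\]
with constant matrices $L_0,L_1,L_2$. After changing $L_1$ and $L_2$, we may put $E$ in Jordan form. For a single block of size $m$, Jacobi's identity shows that a minor of $u(1-uE)^{-1}$ of order $h$ is $\pm u^h$ times a minor of $1-uE$ of order $m-h$. So it has degree at most $m$. A minor of order at most $k$ involves at most $k$ blocks, so its degree is at most $\mu_1+\dots+\mu_k$. By multilinearity and the Cauchy--Binet formula, the same bound holds for $\det L$. This proves (1).

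For (3), take an element of $\n_w$ whose coefficients are algebraically independent over $\mathbb Q$. It is invertible and regular semisimple, and it lies in $\mathcal N$ by (2). Now let $\eta$ be any invertible regular semisimple element of $\mathcal N$. The map
\[GL_n(\K)\times\K[\eta]^\times\to\mathfrak{gl}_n(\K),\qquad(g,v)\mapsto g\,\eta v\,g^{-1},\]
has surjective differential at $(1,1)$. By the implicit function theorem over $\K$, every element close to $\eta$ has this form with $g$ and $v$ close to $1$. Such $g$ and $v$ preserve both flags and act invertibly on each $V_{ij}$. Since $v$ commutes with $\eta$, the powers of $\eta v$ and of $\eta$ have the same ranks on $V_{ij}$. So a neighborhood of $\eta$ lies in $\mathcal N$. Finally, being invertible and regular semisimple is an open condition.
\end{proof}

The topology in (3) matters.

\begin{example}
Let $n=2$ and $w=[2,1]$. Then $\n_w=t\,\mathfrak{gl}_2(\OO)$ in the basis $e_1,e_2$. Write $\eta=tA+O(t^2)$, with $A\in\mathfrak{gl}_2(\C)$. For $m\ge1$, the set $Y_{2m+1,1}=\{2,3,\dots,2m,2m+2\}$ contains a chain of size $m+1$. The operator $\eta^m$ is nonzero on $V_{2m+1,1}$ exactly when $(A^m)_{22}\ne0$. So this inequality holds on $\mathcal N$ for every $m$.

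If $A$ has eigenvalues $a\ne b$, then $(A^m)_{22}=\rho a^m+(1-\rho)b^m$, where $\rho$ takes all complex values on the conjugacy class of $A$. When $ab\neq0$ and $a/b$ is not a root of unity, infinitely many values of $\rho$ are excluded. The excluded matrices are therefore Zariski dense, and $\mathcal N$ contains no nonempty Zariski open set.
\end{example}

\end{document}
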